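\documentclass[a4paper, 10pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\DefEnd}{\operatorname{DefEnd}}
\newcommand{\Id}{\operatorname{Id}}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{definition*}{Definition}
\newtheorem*{notation}{Notation}
\newtheorem{proposition}{Proposition}

\title{A short proof of Zilber's skew-field lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
\begin{minipage}{.8\textwidth}
\small
\textbf{Abstract.}
We give a short proof of Deloro's double-centraliser form of Zilber's field theorem, in its full generality. It uses only the axioms of dimension, compactness, and Gaussian elimination. Definability of the skew-field is proved along the way.
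\end{minipage}
\end{center}

\centerline{\rule{0.7\linewidth}{.5pt}}\medskip

This note gives a new proof of the main result of \cite{Del}. Throughout, $\DefEnd(V)$ is the ring of definable endomorphisms of $V$, and $C(\cdot)$ denotes centralisers in that ring.

\begin{theorem*}[Zilber's skew-field lemma, \cite{Del}]
Let $V$ be a connected abelian group definable in a finite-dimensional theory. Suppose that $S$ and $T$ are invariant subrings of $\DefEnd(V)$ and that:
\begin{itemize}
\item each is the centraliser of the other;
\item both are infinite, and at least one is unbounded;
\item $S$ acts irreducibly on $V$.
\end{itemize}
Then $V$ has finite linear dimension over a definable skew-field $\bK$, in such a way that $T = \bK\Id_V$ and $S = \End_\bK(V)$. Both rings are definable.
\end{theorem*}

\centerline{\rule{0.7\linewidth}{.5pt}}\medskip

\noindent Earlier work is reviewed in \S~\ref{S:introduction} and terminology is fixed in \S~\ref{S:theorem}. The argument occupies \S~\ref{S:proofs}.

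\section{Introduction}\label{S:introduction}

We recall the existing proofs in \S~\ref{s:history} and compare ours with them in \S~\ref{s:comparison}.

\subsection{The lemma and its proofs}\label{s:history}

By Schur's lemma, the endomorphisms of a simple module form a skew-field. The model-theoretic version has two further difficulties. Irreducibility only concerns connected subgroups, so one must rule out finite kernels; and the skew-field must be shown to be definable.

\begin{itemize}
\item
The phenomenon was discovered by Zilber \cite{Zil77, Zil84}. See \cite[\S~1.2]{Del} for its history in finite Morley rank and in $o$-minimal theories.
\item
Wagner \cite{Wag} introduced finite-dimensional theories. He showed that an invariant domain of finite, positive dimension has a definable skew-field of fractions \cite[Proposition~3.6]{Wag}.
\item
The Theorem is due to Deloro \cite{Del}. He studies the family of \emph{lines}, the non-zero images $sV$ of least dimension. He shows that $S$ is transitive on lines, and removes finite kernels by two different arguments, according to which ring is unbounded. He then writes $V$ as a direct sum of lines and glues maps defined on the summands. Definability comes from Wagner's result.
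\item
Deloro and Wagner \cite{DW} treat irreducible bimodules and endogenies, and Invitti \cite{Inv} treats groups which need not be virtually connected. These papers aim at greater generality, and also work with families of lines.
\end{itemize}

\subsection{What is simplified}\label{s:comparison}

Two observations do most of the work. I have not seen either used for this purpose.

\begin{enumerate}
\item
\emph{Fractions bound kernels.} A dimension count writes every scalar as a fraction, with numerator and denominator in one type-definable set. This can be done before scalars are known to be injective. It bounds the size of their kernels uniformly, which forces the kernels to be trivial. So one argument (Proposition~\ref{p:field}) removes both difficulties, and if $T$ is unbounded no line is needed at all.
\item
\emph{One matrix replaces the geometry of lines.} If $S$ is unbounded, the same proposition applies to a single line $L$. Solving $MNM = M$ for one matrix $M$ makes $V$ a retract of some $L^n$, and this yields an explicit formula for the elements of $T$ (Proposition~\ref{p:transfer}). Transitivity, the direct sum decomposition and the gluing all disappear.
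\end{enumerate}

The other ingredients are borrowed. The dimension count in (i) and (iii) below, and the idea of bounding dimensions by evaluating at a vector, are adapted from \cite[\S~3]{Wag}. From \cite{Del} come the minimal image $L$ and its ring of endomorphisms, the sum $(*)$, the use of $|\ker d^n| = |\ker d|^n$, and the plan of extending maps from $L$ to $V$. The equation $MNM = M$ is that of von Neumann's regular rings \cite{vN}. The computation in (ix) is the classical one by which double centralisers pass to direct summands, familiar from Morita theory.

\section{The Theorem}\label{S:theorem}

The setting (\S~\ref{s:definitions}) is that of \cite{Del}. Some routine consequences are listed in \S~\ref{s:facts}, and a by-product of the proof is stated in \S~\ref{s:corollary}.

\subsection{Definitions}\label{s:definitions}

We work in a monster model. Definable sets may involve parameters and imaginaries. All maps act from the left.

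\begin{itemize}
\item
A set is \emph{bounded} if it is small relative to the saturation of the model. Intersections of boundedly many definable sets are \emph{type-definable}, and unions of boundedly many type-definable sets are \emph{invariant}.
\item
A definable group is \emph{connected} if its proper definable subgroups have infinite index.
\item
The action of $S$ on $V$ is \emph{irreducible} if $0$ and $V$ are the only definable, connected subgroups stable under $S$.
\item
A set of endomorphisms is \emph{(type-)definable} if it has the form $\{f_c : c \in P\}$, where a single formula defines $f_c$ from $c$, and $P$ is (type-)definable. We identify parameters giving the same map. If such a definable set is a ring, its operations and its action are automatically definable.
\item
For brevity, call a set of endomorphisms \emph{large} if it has an infinite type-definable subset.
\end{itemize}

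\begin{definition*}[\cite{Wag}]
A theory is \emph{finite-dimensional} if its definable sets carry an automorphism-invariant function $\dim$, with values in $\bN \cup \{-\infty\}$, such that:
\begin{itemize}
\item $\dim \emptyset = -\infty$, and the sets of dimension $0$ are the non-empty finite ones;
\item $\dim (X \cup Y) = \max(\dim X, \dim Y)$;
\item $\dim X \geq \dim Y + k$ whenever some definable map $X \to Y$ has all its fibres of dimension at least $k$.
\end{itemize}
\end{definition*}

\subsection{Routine facts}\label{s:facts}

The following are used freely.

\begin{itemize}
\item
By the axioms, $\dim$ is monotone and preserved by definable bijections, and $\dim X^k \geq k \dim X$.
\item
If $H \leq G$ are definable groups, then $\dim G \geq \dim G/H + \dim H$. So if $\dim H = \dim G$, then $H$ has finite index, and equals $G$ when $G$ is connected. Likewise, a surjective definable endomorphism $f$ of $G$ satisfies $\dim G \geq \dim G + \dim \ker f$, so its kernel is finite.
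\item
Images of connected abelian groups under definable homomorphisms are connected, and so are finite sums of connected subgroups.
\item
If $X$ and $Y$ are type-definable sets of endomorphisms, then so are $X \pm Y$, $XY$ and $X \setminus \{0\}$. So is $X^{-1}$, if $X$ consists of bijections. Composing with fixed definable homomorphisms also preserves (type-)definability.
\item
An unbounded invariant set is large, because a bounded union of finite sets is bounded. This is our only use of invariance and unboundedness.
\end{itemize}

\subsection{A corollary}\label{s:corollary}

The proof also gives the later bimodule version of the Theorem; see \S~\ref{s:proofcorollary}.

\begin{corollary*}[{\cite[Theorem~B]{DW}}]
Let $V$ be a connected abelian group definable in a finite-dimensional theory. Let $\Gamma, \Delta \leq \DefEnd(V)$ be infinite invariant rings which commute with each other, with $\Gamma$ unbounded. Suppose that $0$ and $V$ are the only definable, connected subgroups stable under both. Then $V$ has finite linear dimension over a definable field for which $\Gamma$ and $\Delta$ act linearly.
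\end{corollary*}

\section{The Proofs}\label{S:proofs}

There are three propositions, whose claims are numbered consecutively. The Theorem is deduced in \S~\ref{s:conclusion}.

\subsection{Free tuples}

Let $W$ be a definable abelian group and $X \subseteq \DefEnd(W)$. Call a tuple $(w_1, \dots, w_k) \in W^k$ \emph{$X$-free} if the map
\[X^k \to W, \qquad (x_1, \dots, x_k) \mapsto x_1 w_1 + \dots + x_k w_k\]
is injective.

\begin{proposition}\label{p:free}
Suppose that $X$ is infinite and type-definable.
\begin{enumerate}
\item[(i)]
Every $X$-free tuple is $X'$-free for some definable set of endomorphisms $X' \supseteq X$, and has length at most $\dim W$.
\end{enumerate}
\end{proposition}

\begin{proof}
The partial type saying that two distinct elements of $X^k$ have the same image is inconsistent. By compactness, it remains so with $X$ replaced by some definable $X' \supseteq X$. As $X'$ is infinite, $\dim W \geq k \dim X' \geq k$.
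\end{proof}

\subsection{Producing a skew-field}

\begin{proposition}\label{p:field}
Let $W$ be a definable, connected, abelian group, let $A \subseteq \DefEnd(W)$ be infinite, and let $D$ be the centraliser of $A$ in $\DefEnd(W)$. Suppose that $D$ is large and that its non-zero elements are surjective.
\begin{enumerate}
\item[(ii)]
There is $w \in W$ such that $d \mapsto dw$ is injective on $D$.
\item[(iii)]
There is a type-definable $Y \subseteq D$ such that every $d \in D$ satisfies $yd \in Y$ for some $y \in Y \setminus \{0\}$.
\item[(iv)]
$D$ is a type-definable skew-field.
\item[(v)]
$W$ has finite linear dimension over $D$. Both $D$ and $\End_D(W)$ are definable subrings of $\DefEnd(W)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Note that $W \neq 0$. The non-zero elements of $D$ are surjective, so they have finite kernels and $D$ is a domain.
\begin{enumerate}
\item[\itshape (ii)]
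Take distinct $a_0, a_1, \ldots \in A$. For $i \neq j$ the subgroup $\ker(a_i - a_j)$ is proper, so it has smaller dimension than $W$. Hence finitely many of these kernels never cover $W$, and by saturation some $w \in W$ avoids them all. Then $Aw$ is infinite. If $d \in D$ kills $w$, then it kills $Aw$, and so $d = 0$.

\item[\itshape (iii)]
Let $X \subseteq D$ be infinite and type-definable, and put $E = X - X$. By (i), among $X$-free tuples of elements of $Dw$ there is one of maximal length, say $(d_1 w, \dots, d_k w)$. Put
\[Y = E + E d_1 + \dots + E d_k.\]
Let $d \in D$. The tuple $(d_1 w, \dots, d_k w, dw)$ is not $X$-free, so two distinct elements of $X^{k+1}$ give the same sum. Their last coordinates differ, since the shorter tuple is $X$-free. Subtracting, we get
\[y d w = e_1 d_1 w + \dots + e_k d_k w \qquad \text{with } y, e_1, \dots, e_k \in E \text{ and } y \neq 0.\]
By (ii), $yd = \sum e_i d_i$. As $0 \in E$, both $y$ and $yd$ lie in $Y$.

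\item[\itshape (iv)]
The elements of the type-definable set $Y \setminus \{0\}$ have finite kernels. By compactness, these kernels have size at most some integer $b$. If $d \in D \setminus \{0\}$ and $y$ is as in (iii), then $\ker d \leq \ker yd$ and $yd \in Y \setminus \{0\}$. Thus $|\ker d| \leq b$ for \emph{every} non-zero $d \in D$.

Apply this to the powers of $d$. By surjectivity, $|\ker d|^n = |\ker d^n| \leq b$ for all $n$, so $\ker d = 0$. The inverse of $d$ is definable and commutes with $A$, so it lies in $D$. Hence $D$ is a skew-field, and $D = (Y \setminus \{0\})^{-1} Y$ is type-definable.

\item[\itshape (v)]
The $D$-free tuples are the linearly independent ones. By (i), $W$ has a finite basis $(w_1, \dots, w_r)$, and this basis is $D'$-free for some definable $D' \supseteq D$. The resulting injection $(D')^r \to W$ is already surjective on $D^r$. Therefore $D = D'$ is definable. Finally, a $D$-linear map is uniformly definable from the images of $w_1, \dots, w_r$, which range over $W^r$.
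\qedhere
\end{enumerate}
\end{proof}

If $T$ is unbounded, the reader may now go straight to \S~\ref{s:conclusion}.

\subsection{From one ring to the other}\label{s:transfer}

In this subsection $V$ is a definable, connected, abelian group, and $S, T \leq \DefEnd(V)$ satisfy the following:
\begin{itemize}
\item $S = C(T)$ is large and $T = C(S)$ is infinite;
\item $0$ and $V$ are the only definable, connected subgroups stable under both $S$ and $T$.
\end{itemize}

\begin{notation}
Choose $p \in S \setminus \{0\}$ such that $L = pV$ has least possible dimension. The group $L$ is definable, connected and stable under $T$; let $T$ act coordinatewise on its powers. Call a homomorphism \emph{covariant} if it is definable and commutes with $T$. Let $D$ be the ring of covariant endomorphisms of $L$.
\end{notation}

Thus the covariant maps $V \to V$ are the elements of $S$, and the covariant maps $L^n \to L^m$ are the $m \times n$ matrices over $D$.

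\begin{proposition}\label{p:transfer}\leavevmode
\begin{enumerate}
\item[(vi)]
There are covariant maps $\varphi \colon L^n \to V$ and $\psi \colon V \to L^m$ such that $\varphi$ is surjective and $s \mapsto \psi s \varphi$ is injective on $S$.
\item[(vii)]
$D$ is a definable skew-field, and $\End_D(L)$ is a definable subring of $\DefEnd(L)$.
\item[(viii)]
There is a covariant map $\sigma \colon V \to L^n$ with $\varphi \sigma = \Id_V$.
\item[(ix)]
$T = \{\varphi g \sigma : g \in \End_D(L)\}$, where $g$ acts coordinatewise on $L^n$. In particular, $T$ is definable.
\end{enumerate}
\end{proposition}

\begin{proof}\leavevmode
\begin{enumerate}
\item[\itshape (vi)]
Let $s \in S \setminus \{0\}$. Among finite sums of subgroups $rsV$ with $r \in S$, take one of maximal dimension. All these sums are connected, so this one contains every $rsV$. It is therefore non-zero and stable under $S$ and $T$. Hence
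\begin{equation}\tag{$*$}
V = r_1 s V + \dots + r_n s V \qquad \text{for some } r_1, \dots, r_n \in S.
\end{equation}
The case $s = p$ gives a covariant surjection $\varphi \colon L^n \to V$, namely $(\ell_i) \mapsto \sum r_i \ell_i$.

Among covariant maps from $V$ to finite powers of $L$, choose $\psi \colon V \to L^m$ with kernel $K$ of least dimension. Suppose that $s \in S$ satisfies $\psi s \varphi = 0$, that is, $sV \leq K$. For any $r \in S$, the covariant map $(\psi, pr) \colon V \to L^{m+1}$ has kernel $K \cap \ker pr$. By minimality this kernel has finite index in $K$, so it contains the connected group $sV$. Thus $prsV = 0$ for all $r \in S$. If $s$ were non-zero, $(*)$ would give $pV = 0$. So $s = 0$.

\item[\itshape (vii)]
We check the hypotheses of Proposition~\ref{p:field} for $W = L$ and $A = \{t_{|L} : t \in T\}$, whose centraliser is $D$.
\begin{itemize}
\item
An element of $T$ which kills $L$ also kills $\varphi(L^n) = V$. So $T$ acts faithfully on $L$, and $A$ is infinite.
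\item
Let $s$ range over an infinite type-definable subset of $S$. By (vi), some entry of the matrix $\psi s \varphi$ takes infinitely many values. So $D$ is large.
\item
If $d \in D \setminus \{0\}$, then $dp \in S \setminus \{0\}$ has image $dL \leq L$. By the choice of $p$ we have $\dim dL = \dim L$, so $dL = L$.
\end{itemize}

\item[\itshape (viii)]
As $M = \psi \varphi$ is a matrix over the skew-field $D$, there is a matrix $N$ over $D$ with $MNM = M$. (By Gaussian elimination, $M = PJQ$ with $P, Q$ invertible and $J = \left(\begin{smallmatrix} I & 0 \\ 0 & 0 \end{smallmatrix}\right)$; take $N = Q^{-1} J^{\top} P^{-1}$.) Put $\sigma = N \psi$. Then $\varphi \sigma \in S$ and
\[\psi (\varphi \sigma) \varphi = MNM = M = \psi \Id_V \varphi.\]
By (vi), $\varphi \sigma = \Id_V$.

\item[\itshape (ix)]
Let $g \in \End_D(L)$. On $L^n$ it commutes with every $n \times n$ matrix over $D$, in particular with $\sigma s \varphi$ for each $s \in S$. Using $\varphi \sigma = \Id_V$, we find
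\[(\varphi g \sigma) s = \varphi\, g\, (\sigma s \varphi)\, \sigma = \varphi\, (\sigma s \varphi)\, g\, \sigma = s (\varphi g \sigma).\]
The map $\varphi g \sigma$ is definable by (vii), so it lies in $C(S) = T$. Conversely, if $t \in T$, then $g = t_{|L}$ is $D$-linear and $\varphi g \sigma = t \varphi \sigma = t$. Since $\End_D(L)$ is definable, so is $T$.
\qedhere
\end{enumerate}
\end{proof}

\subsection{Proof of the Theorem}\label{s:conclusion}

\begin{proof}
One of $S$ and $T$ is unbounded, hence large. If $S$ is large, then the infinite ring $T$ is definable by (ix). So $T$ is large in either case.

For $t \in T \setminus \{0\}$, the subgroup $tV$ is non-zero, definable, connected and stable under $S$. By irreducibility, $t$ is surjective. Proposition~\ref{p:field} therefore applies with $W = V$ and $A = S$. It shows that $\bK = C(S) = T$ is a definable skew-field, that $V$ has finite linear dimension over $\bK$, and that $\End_\bK(V)$ is a definable subring of $\DefEnd(V)$. Consequently $\End_\bK(V) = C(T) = S$.
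\end{proof}

\subsection{Proof of the Corollary}\label{s:proofcorollary}

Here, and only here, we quote a result: in a finite-dimensional theory, an infinite definable skew-field has finite linear dimension over its centre \cite[Proposition~3.5]{Wag}.

\begin{proof}
Put $T = C(\Gamma) \supseteq \Delta$ and $S = C(T) \supseteq \Gamma$. Then $C(S) = T$, and the assumptions of \S~\ref{s:transfer} hold. Every $g \in \End_D(L)$ commutes with the column matrix $\sigma_{|L}$, so $\varphi g \sigma$ restricts to $g$ on $L$. By (ix), $T$ is definable and restriction is a ring isomorphism $T \simeq \End_D(L)$.

The centre $\bF$ of $T$ is therefore definable and isomorphic to the centre of $D$. By the quoted result it is an infinite field. It commutes with $S$ and $T$, and $V$ has finite linear dimension over $\bF$ by (i).
\end{proof}

\begin{thebibliography}{Wag20}
\small

\bibitem[Del24]{Del}
Adrien Deloro. Zilber's skew-field lemma. \emph{Model Theory} 3.2 (2024). Our comparisons refer to the arXiv version of September 2023.

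\bibitem[DW24]{DW}
Adrien Deloro and Frank O. Wagner. Endogenies and linearisation. arXiv:2412.13316 (2024).

\bibitem[Inv25]{Inv}
Moreno Invitti. Endogenies and linearization in the non-virtually connected case. arXiv:2511.07058 (2025).

\bibitem[Neu36]{vN}
John von Neumann. On regular rings. \emph{Proc. Nat. Acad. Sci. USA} 22 (1936).

\bibitem[Wag20]{Wag}
Frank O. Wagner. Dimensional groups and fields. \emph{J. Symb. Log.} 85.3 (2020). Numbering as in arXiv:1511.09272.

\bibitem[Zil77]{Zil77}
Boris Zilber. Groups and rings whose theory is categorical (in Russian). \emph{Fund. Math.} 95 (1977).

\bibitem[Zil84]{Zil84}
Boris Zilber. Some model theory of simple algebraic groups over algebraically closed fields. \emph{Colloq. Math.} 48 (1984).

\end{thebibliography}

\end{document}
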